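\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\wa}{e^{it\sqrt{-\Delta}}}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\dist}{\operatorname{dist}}

\title[Divergence set of the wave equation]{A direct proof of dimension bounds for \\ the divergence set of the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bounds of Ham, Ko and Lee for the Hausdorff dimension of the set where $\wa f$ does not converge to $f\in H^s(\R^d)$. For $d=3$, and for $s\ge d/4$ in every dimension, it needs only stationary phase, Schur's test and rescaling. In the remaining range we also use decoupling and the multilinear Kakeya inequality, and we obtain a stronger bound. It is the one conjectured by Barcel\'o, Bennett, Carbery and Rogers when $\frac12<s\le\frac d{2(d-1)}$. The argument involves no wave packets, bilinear restriction theorem or polynomial partitioning.
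\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge3$. For $f\in H^s(\R^d)$ put
\[
\wa f(x)=(2\pi)^{-d}\int_{\R^d}e^{i(x\cdot\xi+t|\xi|)}\widehat f(\xi)\,d\xi,
\]
where pointwise values are defined by summing the Littlewood--Paley series. As $t\to0$, this tends to $f$ almost everywhere if $s>1/2$, and everywhere if $s>d/2$. Between these exponents the size of the exceptional set is measured by
\[
\mathcal D_d(s)=\sup_{f\in H^s(\R^d)}\dim_H\{x:\wa f(x)\not\to f(x)\text{ as }t\to0\}.
\]
A point at which the series diverges for some $|t|\le1$ is counted as exceptional. Barcel\'o, Bennett, Carbery and Rogers \cite{BBCR} introduced this quantity, and the following conjecture goes back to their work.

\begin{conj}\label{conj}
$\mathcal D_d(s)=\max\{d-2s,\ d+2-4s\}$ for $\frac12<s\le\frac d2$.
\end{conj}

Ham, Ko and Lee \cite[Theorem 1.2]{HKL} proved that
\begin{equation}\label{HKL}
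\mathcal D_d(s)\le
\begin{cases}
d-2s, & \frac{d+1}4\le s\le\frac d2,\\[2pt]
\frac{3d+1}2-4s, & \frac d4\le s\le\frac{d+1}4,\\[2pt]
\frac{d^2-d-1}{d-2}-\frac{2(d-1)s}{d-2}, & \frac12<s\le\frac d4,
\end{cases}
\end{equation}
which is the conjectured bound when $d=3$. They deduce \eqref{HKL} from two fractal Strichartz estimates, and these carry the difficulty. The first, due to Cho, Ham and Lee \cite{CHL}, rests on the bilinear restriction theory of the cone \cite{Wolff,Tao}. The second, due to Harris \cite{Harris}, combines decoupling with a weighted form of the broad estimate of Ou and Wang \cite{OW}, which is proved by polynomial partitioning. Recently Du, Harris and Li \cite{DHL} sharpened the partitioning argument and added refined decoupling. They improved the last line of \eqref{HKL} for $d\ge4$, and reached the conjectured bound for $d=4$, $s\le11/20$.

In this note we replace both estimates by short direct arguments. These give somewhat more than \eqref{HKL}.

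\begin{thm}\label{thm:div}
For $d\ge3$,
\[
\mathcal D_d(s)\le
\begin{cases}
d-2s, & \frac{d+1}4\le s\le\frac d2,\\[2pt]
\frac{3d+1}2-4s, & \frac d4\le s\le\frac{d+1}4,\\[2pt]
\frac{d+1}d(d-2s), & \frac d{2(d-1)}\le s\le\frac d4,\\[2pt]
d+2-4s, & \frac12<s\le\frac d{2(d-1)}.
\end{cases}
\]
\end{thm}

The last two lines define a convex function of $s$, which agrees with the last line of \eqref{HKL} at $s=\frac12$ and $s=\frac d4$. So Theorem \ref{thm:div} contains \eqref{HKL}. It also contains the upper bounds of \cite{DHL}. For instance, when $d=4$ it gives the bound in Conjecture \ref{conj} for $s\le2/3$.

\subsection{Maximal estimates with fractal measures}
Let $0<\alpha\le d$. For a positive Borel measure $\mu$ on the unit ball of $\R^d$, write $\langle\mu\rangle_\alpha=\sup_{x,r}r^{-\alpha}\mu(B(x,r))$. Theorem \ref{thm:div} comes from the next result, which contains \cite[Theorem 1.3]{HKL}.

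\begin{thm}\label{thm:max}
Let $d\ge3$. The estimate
\begin{equation}\label{max}
\big\|\sup_{|t|\le1}|\wa f|\big\|_{L^2(\mu)}\lesssim\langle\mu\rangle_\alpha^{1/2}\|f\|_{H^s}
\end{equation}
holds whenever
\[
s>s(\alpha):=
\begin{cases}
\frac{d-\alpha}2, & 0<\alpha\le\frac{d-1}2,\\[2pt]
\frac{3d+1}8-\frac\alpha4, & \frac{d-1}2\le\alpha\le\frac{d+1}2,\\[2pt]
\frac d2-\frac{d\alpha}{2(d+1)}, & \frac{d+1}2\le\alpha\le d-\frac2{d-1},\\[2pt]
\frac{d+2-\alpha}4, & d-\frac2{d-1}\le\alpha\le d.
\end{cases}
\]
\end{thm}

The condition $s\ge\max\{\frac{d-\alpha}2,\frac{d+2-\alpha}4\}$ is necessary for \eqref{max} (see \cite{BBCR,HKL}). Thus the first and last lines are sharp up to the endpoint. By the examples in \cite{DHL}, the condition is not sufficient when $d\ge6$ and $\frac{d+1}2<\alpha<d-\frac2{d-3}$.

\subsection{\texorpdfstring{$L^2$}{L2} estimates for the cone}
We work in null coordinates. Put $n=d+1$, write $z=(z_1,z',t)\in\R\times\R^{d-1}\times\R$, and set
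\[
Ef(z)=\iint e^{i\rho\,z\cdot\gamma(\omega)}f(\rho,\omega)\,d\rho\,d\omega,
\qquad\gamma(\omega)=\big(1,\omega,\tfrac12|\omega|^2\big).
\]
Unless stated otherwise, $f$ vanishes outside $\Omega=[1,2]\times[0,1)^{d-1}$. Measures on $\R^n$ are positive and finite, with bounded support. Cubes are half open and parallel to the axes. Let $[\nu]$ be the supremum of $r^{-\alpha}\nu(Q)$ over cubes $Q$ of side $r\ge1$. For $R\ge1$, let $\cA(R)$ be the least constant such that
\begin{equation}\label{defA}
\int|Ef|^2d\nu\le\cA(R)[\nu]\|f\|_2^2
\end{equation}
for all $f$ and all $\nu$ carried by a cube of side $R$. We prove two bounds, both for $d\ge3$, $0<\alpha\le d$ and every $\epsilon>0$.

\begin{thm}\label{thm:A}
$\cA(R)\lesssim_\epsilon R^{\theta_1+\epsilon}$, where $\theta_1=\max\{0,\frac{2\alpha-d+1}4\}$.
\end{thm}

\begin{thm}\label{thm:B}
$\cA(R)\lesssim_\epsilon R^{\theta_2+\epsilon}$, where $\theta_2=\max\{\frac\alpha{d+1},\frac{\alpha+2-d}2\}$.
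\end{thm}

Theorem \ref{thm:A} is the estimate of \cite{CHL}. It alone gives \eqref{HKL} for $d=3$, and the first two lines of \eqref{HKL} for all $d$. Our proof is elementary. The kernel of $EE^*$ is concentrated on a light cone, and a wave transversal to this cone has bounded energy on it. The second fact is Tao's estimate on cones of opposite colour \cite[Lemma 13.1]{Tao}, which has its origin in \cite{Wolff}. In those papers it is one step of a long wave packet argument. Our observation is that it can be inserted directly into Schur's test. The concentration of the kernel was used in a different way by Ortiz \cite{Ortiz}, for $d=2$.

For Theorem \ref{thm:B} we use the scheme of Du and Zhang \cite{DZ}, adapted to the cone in \cite{Harris}: decouple on small cubes, then rescale. In those papers the function is split into a broad and a narrow part, and the broad part needs a restriction theorem. Here the splitting depends only on the measure, as with the heavy tubes of \cite{GIOW}. We show that the directions of the heavy planks through a point lie near a subspace, so that they decouple in a lower dimension. In the other directions the measure obeys a better plank condition, and the same step is repeated one dimension higher. No broad estimate is needed. The only substantial results we quote are decoupling for the cone and the multilinear Kakeya inequality, on both of which \cite{Harris} also depends.

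\section{Proof of Theorems \ref{thm:div}, \ref{thm:max} and \ref{thm:A}}

We often use the fact that translating $Ef$ amounts to modulating $f$, which changes neither its support nor its norm. Clearly $\cA$ is nondecreasing, $1\lesssim\cA(R)\lesssim R^\alpha$, and $\cA(2R)\lesssim\cA(R)$.

Let $v(\omega)=(\frac12|\omega|^2,-\omega,1)$ be the direction in which the frequency $\gamma(\omega)$ travels. For bounded $\omega$ we have
\begin{equation}\label{v}
v(\omega)\cdot\gamma(\zeta)=\tfrac12|\omega-\zeta|^2,\qquad
|z-tv(\omega)|\sim|z\cdot\gamma(\omega)|+|z'+t\omega|.
\end{equation}
The Lorentz rescaling
\[
\Lambda_{\omega,L}z=\big(z\cdot\gamma(\omega),\ L^{-1}(z'+t\omega),\ L^{-2}t\big)
\]
has determinant $L^{-n}$ and satisfies
\begin{equation}\label{Lambda}
z\cdot\gamma(\omega+\zeta/L)=\Lambda_{\omega,L}z\cdot\gamma(\zeta),\qquad
\Lambda_{\zeta,L}\Lambda_{\omega,K}=\Lambda_{\omega+\zeta/K,\,KL}.
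\end{equation}
By means of dilations and the maps $\Lambda_{\omega,1}$, \eqref{defA} extends, up to a constant, to $f$ supported in any fixed compact subset of $(0,\infty)\times\R^{d-1}$.

We first check that the two cone estimates give the results on convergence. The linearization is the one used in \cite{HKL}.

\begin{proof}[Proof of Theorems \ref{thm:div} and \ref{thm:max}]
Suppose $\widehat f$ is supported where $|\xi|\sim\lambda\ge1$. By reflection we may assume that $\xi_1\ge0$ on the support. The substitution $\lambda\rho=|\xi|+\xi_1$, $\lambda\rho\omega=\xi'$ gives
\[
\wa f(x)=Eh\big(\lambda A(x,t)\big),\qquad A(x,t)=\big(\tfrac{t+x_1}2,x',t-x_1\big),
\]
where $h$ is supported in a fixed compact set and $\|h\|_2^2\sim\lambda^d\|f\|_2^2$. Given a Borel function $t(x)\in[-1,1]$, let $\nu$ be the image of $\mu$ under $x\mapsto\lambda A(x,t(x))$. The preimage of a cube of side $r$ has diameter $O(r/\lambda)$, so $[\nu]\lesssim\lambda^{-\alpha}\langle\mu\rangle_\alpha$. Hence
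\[
\int\sup_{|t|\le1}|\wa f|^2d\mu\lesssim\lambda^{d-\alpha}\cA(\lambda)\langle\mu\rangle_\alpha\|f\|_2^2.
\]

Now let $f=\sum_{j\ge0}f_j$ be the Littlewood--Paley decomposition of $f\in H^s$, and put $G=\sum_j\sup_{|t|\le1}|\wa f_j|$. The term $j=0$ is pointwise $O(\|f\|_2)$. Since $2s(\alpha)=d-\alpha+\min\{\theta_1,\theta_2\}$, Theorems \ref{thm:A} and \ref{thm:B} give
\[
\|G\|_{L^2(\mu)}\lesssim\langle\mu\rangle_\alpha^{1/2}\|f\|_{H^s},\qquad s>s(\alpha).
\]
This proves Theorem \ref{thm:max}.

Where $G(x)<\infty$, the series for $\wa f(x)$ converges uniformly in $|t|\le1$, so its sum is continuous in $t$.\footnote{One may instead define pointwise values through $\phi(hD)$, $h\to0$, with $\phi$ Schwartz and $\phi(0)=1$. Then insert $\sup_{0<h\le1}$ in $G$. This costs only a constant, because $\int_0^1\sup_{|\xi|\sim\lambda}|\partial_h\phi(h\xi)|\,dh\lesssim1$.} By Frostman's lemma \cite[Theorem 8.8]{Mattila} and translation, the Borel set $\{G=\infty\}$ has dimension at most $\alpha$. Thus $\mathcal D_d(s)\le\alpha$ if $s>s(\alpha)$. Inverting the continuous, strictly decreasing function $s(\alpha)$ gives Theorem \ref{thm:div}.
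\end{proof}

We turn to Theorem \ref{thm:A}, and begin with some notation that is also used in Section~\ref{sec:B}. Let $r,L\ge1$ and $\omega\in[0,1)^{d-1}$. An \emph{$(r,L)$-plank with direction $\omega$} is the preimage under $\Lambda_{\omega,L}$ of a cube of side $r$. By \eqref{v}, such a plank $P$ lies in a slab of thickness $O(r)$ normal to $\gamma(\omega)$. It also lies in a tube of radius $O(rL)$ and length $O(rL^2)$ parallel to $v(\omega)$. Covering the tube by $O(L)$ cubes of side $rL$, we get
\begin{equation}\label{plank}
\nu(P)\lesssim[\nu]\,r^\alpha L^{\alpha+1}.
\end{equation}

Let $K\ge1$ be a power of two. Divide $[0,1)^{d-1}$ into \emph{caps} $\tau=\omega_\tau+[0,1/K)^{d-1}$. Let $f_\tau$ be the restriction of $f$ to $[1,2]\times\tau$, and put $\Lambda_\tau=\Lambda_{\omega_\tau,K}$. By \eqref{Lambda},
\begin{equation}\label{rescale}
Ef_\tau=K^{-\frac{d-1}2}(E\tilde f_\tau)\circ\Lambda_\tau,\qquad
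\tilde f_\tau\in L^2(\Omega),\quad\|\tilde f_\tau\|_2=\|f_\tau\|_2.
\end{equation}

Let $\tau^*$ be the closed $\frac1{3K}$-neighborhood of $\tau$. Fix a smooth $0\le\chi_\tau\le1$ which equals $1$ on $[1,2]\times\tau$ and is supported in the interior of $[\frac12,3]\times\tau^*$. Define $T_\tau:L^2\to L^2(\nu)$ by $T_\tau f=E(\chi_\tau f)$. Then $T_\tau T_\tau^*$ has kernel $\cK_\tau(z-y)$, where $\cK_\tau=E(\chi_\tau^2)$. Put
\[
\Gamma_\tau=\{tv(\omega):t\in\R,\ \omega\in\tau^*\},\qquad
W_\tau(z)=(1+\dist(z,\Gamma_\tau))^{-2(n+1)}.
\]
The following is the usual stationary phase bound. Its proof is recalled in the Appendix.

\begin{lem}\label{lem:kernel}
$|\cK_\tau(z)|\lesssim_K(1+|z|)^{-\frac{d-1}2}W_\tau(z)$.
\end{lem}

Let $[\nu]\le1$ and $r\ge1$. Split $g\in L^2(\nu)$ into its restrictions $g_B$ to the lattice cubes $B$ of side $r$, and expand $\|\sum_BT_\tau^*g_B\|_2^2$. For equal or adjacent cubes use the Cauchy--Schwarz inequality and the dual of \eqref{defA}. For the other pairs use the kernel. This gives
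\begin{equation}\label{nearfar}
\|T_\tau^*g\|_2^2\lesssim\cA(r)\|g\|_{L^2(\nu)}^2+\iint_{|z-y|\ge r}|\cK_\tau(z-y)||g(z)g(y)|\,d\nu(z)\,d\nu(y).
\end{equation}
As a first application, take $K=1$, let $\nu$ be carried by $\{0\le t<R\}$, and let $r=CR$ with $C$ large. In the double integral we then have $\dist(z-y,\Gamma_\tau)\gtrsim|z-y|$, so by Schur's test it is $O(\|g\|_{L^2(\nu)}^2)$. Therefore
\begin{equation}\label{slab}
\int|Ef|^2d\nu\lesssim\cA(R)[\nu]\|f\|_2^2\quad\text{if $\nu$ is carried by }\{0\le t<R\}.
\end{equation}

Call two caps \emph{separated} if their closures are disjoint. The next lemma is the energy estimate on cones. As in \cite{Tao}, we prove it by the $TT^*$ method.

\begin{lem}\label{lem:flux}
If $\sigma,\tau$ are separated and $[\nu]\le1$, then for every $y\in\R^n$,
\[
\int W_\sigma(z-y)|Ef_\tau(z)|^2d\nu(z)\lesssim_K\|f\|_2^2.
\]
\end{lem}

\begin{proof}
By translation it suffices to treat the weight $W_\sigma(z)$. Let $\Gamma^+$ be the half of $\Gamma_\sigma$ on which $t\ge0$. Take $a=t_1v(\omega_1)$ and $b=t_2v(\omega_2)$ in $\Gamma^+$, and take $c\in\Gamma_\tau$. By \eqref{v},
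\[
(a-b)\cdot\gamma(\omega_1)\le0\le(a-b)\cdot\gamma(\omega_2).
\]
On the other hand, $c\cdot\gamma(\omega_1)$ and $c\cdot\gamma(\omega_2)$ have the same sign, and both have modulus $\gtrsim_K|c|$. Hence $|c|\lesssim_K|a-b-c|$, and so $|a-b|\lesssim_K|a-b-c|$. It follows that for all $z,y\in\R^n$,
\[
|z-y|\lesssim_K\dist(z,\Gamma^+)+\dist(y,\Gamma^+)+\dist(z-y,\Gamma_\tau).
\]
With $w=(1+\dist(\cdot,\Gamma^+))^{-n-1}$, Lemma \ref{lem:kernel} now gives
\[
w(z)|\cK_\tau(z-y)|w(y)\lesssim_K(1+|z-y|)^{-n-1}.
\]
By Schur's test, $wT_\tau$ has norm $O_K(1)$. The same holds with $w(-z)$ in place of $w(z)$, and $W_\sigma(z)\le w(z)^2+w(-z)^2$.
\end{proof}

The following lemma takes the place of the bilinear restriction theorem.

\begin{lem}\label{lem:bilinear}
Let $\sigma,\tau$ be separated, let $\|f\|_2\le1$, and let $\nu$ be carried by a cube of side $R$, with $[\nu]\le1$. Then for every $r\ge1$,
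\[
\int\min\{|Ef_\sigma|,|Ef_\tau|\}^2d\nu\lesssim_K\cA(r)+R^{\frac\alpha2}r^{-\frac{d-1}4}.
\]
\end{lem}

\begin{proof}
Write $u$ for the minimum and $I=\int u^2d\nu$. Choose $g$ with $|g|=u$ and $\bar gEf_\sigma\ge0$. Then $I\le\int\bar gEf_\sigma\,d\nu\le\|T_\sigma^*g\|_2$. By \eqref{nearfar} and Lemma \ref{lem:kernel},
\[
I^2\lesssim_K\cA(r)I+r^{-\frac{d-1}2}\iint W_\sigma(z-y)u(z)u(y)\,d\nu(z)\,d\nu(y).
\]
Since $W_\sigma$ is even and $u\le|Ef_\tau|$, the double integral is at most
\[
\iint W_\sigma(z-y)|Ef_\tau(z)|^2d\nu(z)\,d\nu(y)\lesssim_K\nu(\R^n)\le R^\alpha,
\]
by Lemma \ref{lem:flux}. Solving the quadratic inequality for $I$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\nu$ be carried by $[0,R)^n$, with $[\nu]\le1$. Following \cite{BG}, at each point we compare every term $Ef_\sigma$ with the largest one. Only $3^{d-1}$ caps fail to be separated from a given cap, so
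\[
|Ef|^2\lesssim\sum_\tau|Ef_\tau|^2+K^{2(d-1)}\sum_{\sigma,\tau\text{ separated}}\min\{|Ef_\sigma|,|Ef_\tau|\}^2.
\]
The measure $(\Lambda_\tau)_*\nu$ is carried by $\{0\le t<R/K^2\}$, and $[(\Lambda_\tau)_*\nu]\lesssim K^{\alpha+1}$ by \eqref{plank}. Apply \eqref{rescale} and \eqref{slab} to the first sum, and Lemma \ref{lem:bilinear} with $r=R/M$ to the second. For $R\ge M\ge K^2$ we obtain
\[
\cA(R)\le CK^{\alpha+2-d}\cA(R/K^2)+C_K\cA(R/M)+C_{K,M}R^{\theta_1}.
\]
Since $d\ge3$, we have $\alpha+2-d\le2\theta_1$. Fix $K$ with $CK^{-2\epsilon}\le\frac13$, and then $M\ge K^2$ with $C_KM^{-\epsilon}\le\frac13$. For any $S\ge1$, the finite quantity $X=\sup_{1\le R\le S}R^{-\theta_1-\epsilon}\cA(R)$ now satisfies $X\le\frac23X+O_\epsilon(1)$, uniformly in $S$. The theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

Put $p_k=\frac{2k}{k-2}$, with $p_2=\infty$, so that $\frac2k+\frac2{p_k}=1$. In this section, exponents written as $O(1)$ depend only on $d$. We quote the following two theorems.

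\begin{thm}[{\cite[Theorem 1.2]{BD}}]\label{thm:BD}
Let $k\ge3$. Consider sectors of aperture $O(K^{-1})$ in the cone $\{(\eta,|\eta|)\in\R^k:|\eta|\sim1\}$, such that every sector of aperture $K^{-1}$ meets $O(1)$ of them. If $\widehat F_j$ is supported within $O(K^{-2})$ of the $j$th sector, then
\[
\Big\|\sum_jF_j\Big\|_{p_k}^2\lesssim_\epsilon K^\epsilon\sum_j\|F_j\|_{p_k}^2.
\]
\end{thm}

\begin{thm}[{\cite[Section 5]{BCT}}]\label{thm:BCT}
Let $2\le k\le n$, and let $\mathbb T_1,\dots,\mathbb T_k$ be finite families of tubes of radius $1$ in $\R^n$. Suppose that their unit directions satisfy $|e(T_1)\wedge\dots\wedge e(T_k)|\ge\delta$ whenever $T_j\in\mathbb T_j$. Then for every cube $B$ of side $S\ge1$,
\[
\int_B\prod_{j=1}^k\Big(\sum_{T\in\mathbb T_j}1_T\Big)^{\frac1{k-1}}\lesssim_\epsilon\delta^{-O(1)}S^\epsilon\prod_{j=1}^k(\#\mathbb T_j)^{\frac1{k-1}}.
\]
\end{thm}

The dependence on $\delta$ comes from a subdivision of the directions and a linear change of variables. It is explicit in \cite[Theorem 1]{CV}.

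Let $K\ge2$, and let $\mathcal Q$ be the family of lattice cubes $Q=z_Q+[0,K^2)^n$. Fix a Schwartz function $\psi$ with $|\psi|\ge1$ on $[0,1]^n$ and with $\widehat\psi$ supported in the unit ball. Put $\psi_Q(z)=\psi(K^{-2}(z-z_Q))$. We say that $\omega$ is \emph{near} a subspace $V\subset\R^n$ if $\dist(\gamma(\omega),V)\le K^{-2}$. A cap is near $V$ if one of its points is.

Theorem \ref{thm:BD} has the following known consequence (compare \cite[Theorem 2.3]{Harris}). We derive it in the Appendix.

\begin{lem}\label{lem:narrow}
Let $2\le k\le n$, and let $\mathcal T$ be a family of caps near a subspace $V$ of dimension $k$. Then for $Q\in\mathcal Q$,
\[
\Big\|\sum_{\tau\in\mathcal T}Ef_\tau\Big\|_{L^{p_k}(Q)}^2\lesssim_\epsilon K^\epsilon\sum_{\tau\in\mathcal T}\|\psi_QEf_\tau\|_{p_k}^2.
\]
\end{lem}

The new ingredient is an improvement of \eqref{plank}, which holds once a subspace of directions has been excluded at each point. Set
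\[
b_2=\alpha+1,\qquad b_k=\alpha+\frac{\min\{n-\alpha,\,n-k\}}k\quad(3\le k\le n).
\]

\begin{lem}\label{lem:heavy}
Let $3\le k\le n$, and let $r,L\ge1$ be powers of two. Let $\nu$ be a finite sum of point masses such that $\nu(D)\le\ell^\alpha$ for all cubes $D$ of side $\ell\in\{r,rL,rL^2\}$. Then one can assign to each atom $z$ a subspace $V_z$ of dimension $k-1$ so that, for every $(r,L)$-plank $P$ with direction $\omega$,
\[
\nu\{z\in P:\omega\text{ is not near }V_z\}\lesssim_\epsilon K^{O(1)}r^\alpha L^{b_k+\epsilon}.
\]
\end{lem}

\begin{proof}
By scaling, assume $r=1$. A plank meets $O(1)$ lattice cubes of side $L^2$, so we may assume that $\nu$ is carried by one of them. Its total mass then satisfies $\|\nu\|\le L^{2\alpha}$. It suffices to define $V_z$ on a set of atoms that carries half of the mass, and to prove the bound for those atoms. Indeed, after $O(\log2L)$ repetitions the remaining mass is at most $1$.

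Divide $[0,1)^{d-1}$ into cubes $\kappa$ of side $cK^{-2n}$, with $c$ small. Let $M\ge L^{b_k}$ be chosen later. For each $\kappa$, select planks with direction in $\kappa$ one at a time, as long as there is one that has mass greater than $M$ outside those already selected for $\kappa$. This gives a family $\mathbb P_\kappa$, with union $Y_\kappa$, such that
\begin{equation}\label{greedy}
\#\mathbb P_\kappa\le\|\nu\|/M,\qquad\nu(P\setminus Y_\kappa)\le M\ \text{ for all $P$ with direction in $\kappa$}.
\end{equation}
Let $S_z$ be the union of those $\kappa$ for which $z\in Y_\kappa$. Call an atom $z$ \emph{good} if all points of $S_z$ are near one subspace of dimension $k-1$, and let $V_z$ be such a subspace. If $z$ is good and $\omega\in\kappa$ is not near $V_z$, then $z\notin Y_\kappa$. So, by \eqref{greedy}, the good atoms contribute at most $M$ to the quantity to be estimated.

If $z$ is not good, we can choose $\omega_1,\dots,\omega_k\in S_z$ successively, each not near the span of the preceding vectors $\gamma(\omega_i)$. Then $|\gamma(\omega_1)\wedge\dots\wedge\gamma(\omega_k)|\ge K^{-2(k-1)}$. Up to a factor $2$, this remains true as each $\omega_j$ varies in the cube $\kappa_j$ containing it. It also holds for the vectors $v(\omega_j)$, since $v$ is the image of $\gamma$ under an orthogonal map. Thus $z$ belongs to one of $K^{O(1)}$ sets
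\[
Y=Y_{\kappa_1}\cap\dots\cap Y_{\kappa_k}
\]
with $\kappa_1,\dots,\kappa_k$ transversal in this sense. We estimate the mass of such a set.

For a lattice cube $D$ of side $L$, let $N_j(D)$ be the number of planks in $\mathbb P_{\kappa_j}$ that meet $D$, and put $N(D)=\prod_jN_j(D)$. The planks lie in slabs of thickness $O(1)$. Hence the intersection of $D$ with one plank from each family is covered by $K^{O(1)}L^{n-k}$ unit cubes. For any $q\ge1$, therefore,
\[
\nu(Y\cap D)\lesssim K^{O(1)}\min\{L^\alpha,\ L^{n-k}N(D)\}\le K^{O(1)}L^{\alpha+\frac{n-k-\alpha}q}N(D)^{\frac1q}.
\]
We sum over $D$ in two ways. Each plank meets $O(L)$ cubes $D$, so H\"older's inequality gives $\sum_DN(D)^{1/k}\lesssim L\|\nu\|/M$. With $q=k$ we get
\[
\nu(Y)\lesssim K^{O(1)}\,\frac{L^{\alpha+\frac{n-\alpha}k}}M\,\|\nu\|.
\]
Next, apply Theorem \ref{thm:BCT} to tubes of radius $O(L)$ around the planks. It gives $\sum_DN(D)^{\frac1{k-1}}\lesssim_\epsilon K^{O(1)}L^\epsilon(\|\nu\|/M)^{\frac k{k-1}}$. With $q=k-1$ and $\|\nu\|\le L^{2\alpha}$ we get
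\[
\nu(Y)\lesssim_\epsilon K^{O(1)}L^\epsilon\Big(\frac{L^{\alpha+\frac{n-k}k}}M\Big)^{\frac k{k-1}}\|\nu\|.
\]
Since $M\ge L^{b_k}$, one of these two bounds yields $\nu(Y)\lesssim_\epsilon K^{O(1)}L^{b_k+\epsilon}M^{-1}\|\nu\|$. So for a suitable $M=C_\epsilon K^{O(1)}L^{b_k+\epsilon}$, the good atoms carry at least half of the mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix a large integer $J$. Implicit constants may depend on $J$, but not on $K$. For $2\le k\le n$ and $0\le j\le J$, put
\[
[\nu]_{k,j}=\sup\frac{\nu(P)}{r^\alpha L^{b_k}},
\]
where $P$ runs over the $(r,L)$-planks with $r,L\ge1$ powers of two and $rL^2\le K^{2j}$. Cubes are included, as the case $L=1$, $\omega=0$. Let $B_k(j)$ be the least constant such that
\begin{equation}\label{defB}
\sum_{Q\in\mathcal Q}\nu(Q)^{2/k}\|Ef\|_{L^{p_k}(Q)}^2\le B_k(j)[\nu]_{k,j}^{2/k}\|f\|_2^2
\end{equation}
for all $f$ and all $\nu$ carried by $\{0\le t<K^{2j}\}$. By \eqref{plank},
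\begin{equation}\label{AB}
\cA(K^{2J})\lesssim B_2(J).
\end{equation}

If $[\nu]_{k,j}\le1$, then $\nu(Q)\le K^{2n}$. By Bernstein's inequality $\|Ef\|_{L^{p_k}(Q)}\lesssim\|\psi_QEf\|_2$, and by Plancherel's theorem $\|Ef(\cdot,t)\|_{L^2(\R^d)}\sim\|f\|_2$. Summing over the cubes in $\{0\le t<K^2\}$, we find
\begin{equation}\label{base}
B_k(0)\lesssim K^{O(1)}.
\end{equation}

\emph{Rescaling.} Let $j\ge1$, let $\nu$ be carried by $\{0\le t<K^{2j}\}$, and put $\nu'=(\Lambda_\tau)_*\nu$. We claim that
\begin{equation}\label{step}
\sum_Q\nu(Q)^{2/k}\|\psi_QEf_\tau\|_{p_k}^2\lesssim K^{2-\frac{2n}k}B_k(j-1)[\nu']_{k,j-1}^{2/k}\|f_\tau\|_2^2.
\end{equation}
Since
\[
\|\psi_QF\|_{p_k}^2\lesssim\sum_{m\in\mathbb Z^n}(1+|m|)^{-2n}\|F(\cdot+K^2m)\|_{L^{p_k}(Q)}^2,
\]
by modulation it suffices to prove \eqref{step} with $\|Ef_\tau\|_{L^{p_k}(Q)}$ on the left. Group the cubes $Q$ according to the cube $Q'\in\mathcal Q$ that contains $\Lambda_\tau z_Q$. As $\|\Lambda_\tau\|\lesssim1$, the images $\Lambda_\tau Q$ of the cubes in one group lie in a union $Q''$ of $O(1)$ lattice cubes around $Q'$. By H\"older's inequality and \eqref{rescale}, this group contributes at most
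\[
\nu'(Q'')^{2/k}\|Ef_\tau\|_{L^{p_k}(\Lambda_\tau^{-1}Q'')}^2
=K^{2-\frac{2n}k}\nu'(Q'')^{2/k}\|E\tilde f_\tau\|_{L^{p_k}(Q'')}^2.
\]
Summing over $Q'$ and applying \eqref{defB} to $\nu'$ and $O(1)$ modulations of $\tilde f_\tau$ proves \eqref{step}.

By \eqref{Lambda}, the preimage under $\Lambda_\tau$ of an $(r,L)$-plank is an $(r,KL)$-plank with direction in $\tau$. Thus $[\nu']_{k,j-1}\le K^{b_k}[\nu]_{k,j}$, and this bound uses only planks with direction in $\tau$.

\emph{The recursion.} Let $\nu$ be as above, with $[\nu]_{k,j}\le1$, and consider only cubes $Q$ with $\nu(Q)>0$. Suppose first that $k<n$. The measure $(2K^2)^{-n}\sum_Q\nu(Q)\delta_{z_Q}$ satisfies the hypothesis of Lemma \ref{lem:heavy} for every pair $(r,L)$ with $rL^2\le K^{2j}$. Apply that lemma to each pair, with $k+1$ in place of $k$ and with $\epsilon=1/J$. This attaches to each $Q$ a family of $O(\log^2K)$ subspaces of dimension $k$. Let $\mathcal N(Q)$ be the set of caps near at least one of them, and put
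\[
\nu_\tau=\sum_{Q:\ \tau\notin\mathcal N(Q)}\nu(Q)\delta_{z_Q}.
\]
This measure is carried by $\{0\le t<K^{2j}\}$. Since $L^{1/J}\le K$, the lemma gives $\nu_\tau(P)\lesssim K^{O(1)}r^\alpha L^{b_{k+1}}$ for all these $(r,L)$ and all $(r,L)$-planks $P$ with direction in $\tau$. Hence
\begin{equation}\label{better}
[(\Lambda_\tau)_*\nu_\tau]_{k+1,j-1}\lesssim K^{O(1)}.
\end{equation}
If $k=n$, attach to each $Q$ the whole space $\R^n$, so that $\mathcal N(Q)$ contains every cap.

Partition $\mathcal N(Q)$ into $O(\log^2K)$ families, each near one subspace, and apply Lemma \ref{lem:narrow} to each family. For the other caps use the Cauchy--Schwarz inequality and Bernstein's inequality, noting that $p_{k+1}<p_k$. We get
\[
\|Ef\|_{L^{p_k}(Q)}^2\lesssim K^{1/J}\sum_\tau\|\psi_QEf_\tau\|_{p_k}^2+K^{d-1}\sum_{\tau\notin\mathcal N(Q)}\|\psi_QEf_\tau\|_{p_{k+1}}^2.
\]
Multiply by $\nu(Q)^{2/k}$ and sum over $Q$. To the first term we apply \eqref{step}. In the second we use $\nu(Q)^{2/k}\le K^{O(1)}\nu_\tau(Q)^{2/(k+1)}$, then \eqref{step} for $k+1$ and $\nu_\tau$, and then \eqref{better}. With the convention $B_{n+1}=0$, the result is
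\begin{equation}\label{rec}
B_k(j)\lesssim K^{2-\frac{2(n-b_k)}k+\frac1J}B_k(j-1)+K^{O(1)}B_{k+1}(j-1).
\end{equation}

\emph{The exponents.} Put $c=n-\alpha\ge1$. We check that
\[
\frac{n-b_k}k\ge\min\Big\{\frac cn,\frac{c-1}2\Big\}=1-\theta_2,\qquad2\le k\le n.
\]
The left side equals $\frac{c-1}2$ for $k=2$, and $\frac cn$ for $k=n$. For $3\le k\le n-2$ it is at least $\frac{c(k-1)}{k^2}\ge\frac cn$, because $n(k-1)\ge(k+2)(k-1)\ge k^2$. For $k=n-1=d$ it equals $\frac1d(c-\frac1d)$. This is at least $\frac cn$ if $c\ge1+\frac1d$, and at least $\frac1{2d}\ge\frac{c-1}2$ otherwise.

By \eqref{base}, \eqref{rec} and induction on $j$, there is a constant $C=C(d)$ such that
\[
B_k(j)\lesssim K^{C(n+1-k)+j(2\theta_2+1/J)}.
\]
Given $R\ge2$, choose $K$ with $R\le K^{2J}\le4^JR$. Then \eqref{AB} gives $\cA(R)\lesssim R^{\theta_2+(Cn+1)/(2J)}$. Since $J$ is arbitrary, the proof is complete.
\end{proof}

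\appendix

\section{}

We supply the proofs of the two standard lemmas used above.

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
By \eqref{v}, the gradient in $(\rho,\omega)$ of the phase $\rho z\cdot\gamma(\omega)$ has size comparable to $|z-tv(\omega)|$. Let $c>0$ be small, depending on $K$. If $|z-tv(\omega)|\ge c|z|$ on the support of $\chi_\tau$, integration by parts gives $|\cK_\tau(z)|\lesssim_{K,N}(1+|z|)^{-N}$ for all $N$, which suffices.

Otherwise $|t|\sim|z|$ and $\omega_*=-z'/t$ belongs to $\tau^*$. Then
\[
z\cdot\gamma(\omega)=h+\tfrac t2|\omega-\omega_*|^2,\qquad|h|=|z-tv(\omega_*)|\ge\dist(z,\Gamma_\tau),
\]
where $h=z\cdot\gamma(\omega_*)$. By stationary phase, the integral $\int e^{i\rho t|\omega-\omega_*|^2/2}\chi_\tau^2\,d\omega$ and each of its $\rho$-derivatives are $O_K((1+|t|)^{-(d-1)/2})$. Integrating by parts in $\rho$ against $e^{i\rho h}$ finishes the proof.
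\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:narrow}]
The function $F_\tau=\psi_QEf_\tau$ has Fourier support within $K^{-2}$ of the sector $\{\rho\gamma(\omega):1\le\rho\le2,\ \omega\in\tau\}$. It suffices to decouple $\sum F_\tau$ in $L^{p_k}(\R^n)$, an inequality that is invariant under linear changes of variables.

In each $\tau\in\mathcal T$ pick a point near $V$. Let $a$ be the diameter of this set of points, attained at $\omega_1$ and $\omega_2$, and put $K'=aK\lesssim K$. If $K'\lesssim1$, there are $O(1)$ caps and nothing to prove. So assume that $K'$ is large.

By \eqref{Lambda}, the inverse transpose $U$ of $\Lambda_{\omega_1,1/a}$ sends $\gamma(\omega_1+a\zeta)$ to $\gamma(\zeta)$, and $\|U\|\lesssim a^{-2}$. After applying $U$, the caps have side $1/K'$ and lie in a bounded set. The errors of size $K^{-2}$ have become $O(K'^{-2})$. Moreover, $UV$ contains a vector
\[
e=\gamma(0)+\gamma(\zeta_0)+O(K'^{-2}),\qquad\zeta_0=(\omega_2-\omega_1)/a,\quad|\zeta_0|=1.
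\]
The Lorentz form $2\xi_1\xi_n-|\xi'|^2$, which defines the cone, takes the value $1+O(K'^{-2})$ at $e$. Since $|e|\lesssim1$, a further linear change of bounded distortion turns the form into $\eta_n^2-\eta_1^2-\dots-\eta_d^2$ and puts $e$ on the positive $\eta_n$-axis. After a rotation, the subspace is $\{\eta_k=\dots=\eta_d=0\}$.

On all the sectors, the coordinates $\eta_k,\dots,\eta_d$ are $O(1/K')$. Deleting them changes $|(\eta_1,\dots,\eta_d)|$ by $O(K'^{-2})$, and changes the direction of this vector by $O(1/K')$. Hence the projections of the Fourier supports to $\R^k$ satisfy the hypothesis of Theorem \ref{thm:BD}, with $K'$ in place of $K$. If $k=2$, the cone consists of two rays, so there are only $O(1)$ caps. If $k\ge3$, apply Theorem \ref{thm:BD} with the other $n-k$ physical variables frozen. Then integrate in those variables and use Minkowski's inequality.
\end{proof}

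\end{document}
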